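\documentclass[10pt,reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dO}{{\partial\Omega}}

\begin{document}

\title[A globally convergent splitting for the Monge-Amp\`ere equation]{A globally convergent splitting scheme for the Monge-Amp\`ere equation in every dimension: convex formulation and finite element analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
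Splitting methods for the Dirichlet Monge-Amp\`ere problem alternate a pointwise step with a linear solve. The least-squares splitting is known to converge in two dimensions, from a neighbourhood of the solution that shrinks with the mesh size. We remove both restrictions by changing the way the residual is measured. On a convex domain of $\R^d$, the gradient of a uniformly convex $C^{1,1}$ solution minimizes an explicit, uniformly convex energy over $H^1$ vector fields with prescribed tangential trace. The associated splitting is a contraction on the whole trial space, with an explicit factor that is independent of the mesh. Its limit satisfies C\'ea's lemma for the Hessian error. This holds in every dimension, on every mesh, and for Lagrange elements of every degree, including linear ones. No Cordes condition or stabilization is needed. For smooth boundary data on smooth uniformly convex domains, and right-hand sides that are only bounded between positive constants, the discrete Hessians converge in $L^1$ to the Hessian of the Aleksandrov solution.
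\end{abstract}

\maketitle

\section{Introduction}

The Monge-Amp\`ere equation is the model fully nonlinear equation of convex geometry, optimal transport and optics. Given a bounded convex domain $\Omega\subset\R^d$, $d\ge2$, its Dirichlet problem asks for a convex function $u$ with
\begin{equation}\label{eq:MA}
\det D^2u=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\dO .
\end{equation}
Galerkin methods approximate smooth solutions of \eqref{eq:MA} to high order, but their theory is far weaker than for linear problems. A typical result states that, on a sufficiently fine mesh, some discrete solution lies near $u$, and that a nonlinear solver finds it if started very close to it.

The least-squares splitting of Dean and Glowinski \cite{DG,CGS} is an attractive solver, because each iteration consists of a pointwise projection and a linear problem with a fixed matrix. Peruso and Sorella \cite{PS} proved its local convergence on the two-dimensional torus. Peruso \cite{Pe} then gave the first fully discrete analysis. On quasi-uniform meshes of a convex polygon, the iteration converges if the initial Hessian is within $O(h)$ of the exact one in a discrete $L^2$ norm. The proof uses the Cordes condition, which in dimension $d\ge3$ holds only when the eigenvalues of $D^2u$ are close to each other. One would like a splitting that converges from every initial guess, at a mesh-independent rate, in every dimension.

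We construct such a splitting. The starting point is that the relative entropy residual
\begin{equation}\label{eq:KL}
\int_\Omega\Big(\det D^2\phi-f-f\log\frac{\det D^2\phi}{f}\Big)
\end{equation}
is a \emph{convex} functional on uniformly convex functions $\phi$ with boundary values $g$. The logarithmic term is convex pointwise. The term $\det D^2\phi$ is not, but its integral depends only on the normal derivative of $\phi$ on $\dO$, and it does so convexly because $\Omega$ is convex. This structure survives when $\nabla\phi$ is replaced by a vector field that need not be a gradient.

\subsection{Related works}
Local well-posedness and error estimates for finite element discretizations of \eqref{eq:MA} are proved in \cite{Bo,BGNS}, and in three dimensions in \cite{BN}. Error estimates for global minimizers of a nonconvex least-squares problem are given in \cite{BSTZ}. Monotone schemes converge to weak solutions in all dimensions, but have low order; see \cite{NSZ}. In the plane, Gallistl and Tran \cite{GT1} obtain a uniquely solvable, convergent finite element method from a regularized Bellman equation. Like \cite{Pe}, they rely on the Cordes theory developed in \cite{SS}. We take from \cite{Ga} the use of the gradient as an $H^1$ unknown with a tangential boundary condition.

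Convex optimization has also been used. The closest work is that of Lindsey and Rubinstein \cite{LR} on optimal transport to log-concave targets. They penalize the log-determinant of the symmetrized Jacobian of a piecewise linear field and prove convergence without rates. Their argument uses the fact that the target fixes the total mass, which is not so for Dirichlet data. A constrained convex program for the Dirichlet problem is studied in \cite{AM}.

Log-determinant functionals with boundary terms are familiar from Abreu's equation \cite{Do}. Their concavity, with boundary terms involving the curvature and the normal derivative, is used for a priori estimates in \cite{CW,Le1}. Indeed, the Euler-Lagrange equation of \eqref{eq:KL} is a second boundary value problem of Abreu type for which $f/\det D^2u\equiv1$. Our quadratic cut-off of the logarithm is modelled on the relaxed energies of \cite{DFTW}.

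\subsection{Contribution}
Let $\Omega$ be a convex polytope or a convex $C^2$ domain, and suppose that $M^{-1}I\le D^2u\le MI$. Theorem~\ref{thm:main} shows that $\nabla u$ minimizes a uniformly convex energy $E$ with Lipschitz derivative. For every conforming trial space $W_h$ and \emph{every} initial guess, the iterates of the splitting satisfy
\begin{equation}\label{eq:intro}
\|\nabla w_h^n-D^2u\|_{L^2}\le\Big(\frac{L-\mu}{L+\mu}\Big)^n\|\nabla(w_h^0-w_h^\star)\|_{L^2}
+\sqrt{\frac L\mu}\,\inf_{z\in W_h}\|\nabla z-D^2u\|_{L^2}.
\end{equation}
Here $w_h^\star$ is the unique discrete solution, and $\mu$ and $L$ are explicit in terms of $d$, $M$ and the bounds on $f$. To our knowledge, this is the first C\'ea lemma, and the first globally contractive solver with a mesh-independent rate, for Galerkin discretizations of \eqref{eq:MA} in dimension $d\ge3$. The method works with continuous piecewise linear elements, and its linear step is a vector Poisson problem.

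The energy gap equals a computable residual, which gives guaranteed two-sided error bounds (Corollary~\ref{cor:res}). If $M\to\infty$ and $h\to0$ in any manner, then on smooth uniformly convex domains the discrete Hessians converge in $L^1$ for every measurable $f$ bounded between positive constants (Theorem~\ref{thm:alek}). Degenerate and unbounded $f$ are treated in Proposition~\ref{prop:degenerate}.

Our scheme has the two-step structure of the Dean-Glowinski method, but a different pointwise step and an additional boundary load. We make no claim about global convergence of the original iteration. In dimension $d\ge3$ some change is unavoidable; see Remark~\ref{rem:DG}.

\subsection{Outline}
Section~\ref{sec:setting} defines the energy, and Section~\ref{sec:def} the discrete scheme. Section~\ref{sec:conv} proves the main theorem. Section~\ref{sec:ex} treats concrete finite element spaces and quadrature. Section~\ref{sec:alek} concerns Aleksandrov solutions.

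\section{Problem setting and algorithm}\label{sec:setting}

\subsection{Notation}
For a square matrix $A$, we write $A^s$ and $A^a$ for its symmetric and skew parts, $|A|$ for its Frobenius norm and $\cof A$ for its cofactor matrix. Scalar functions act on symmetric matrices through the eigenvalues. In particular $A_-=\max\{-A,0\}$. We set $(\nabla w)_{ij}=\partial_jw_i$, and denote the $L^2(\Omega)$ product and norm by $(\cdot,\cdot)$ and $\|\cdot\|$. For a differentiable function $F$ we put
\[
D_F(a,b):=F(a)-F(b)-F'(b)(a-b).
\]

The bounded convex domain $\Omega$ is of one of two types:
\begin{center}
(P) $\Omega$ is a polytope;\qquad (S) $\dO$ is of class $C^2$.
\end{center}
Let $\nu$ be the outer unit normal and $T_x$ the tangent hyperplane at $x\in\dO$. The second fundamental form $\II(t,t')=t\cdot\partial_{t'}\nu$ is positive semidefinite on $T_x$, and $H:=\tr\II$. In case (P), $\II=0$ on the open faces. Let
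\[
V:=\{v\in H^1(\Omega;\R^d):\ v=(v\cdot\nu)\nu\ \text{ a.e. on }\dO\}.
\]
The only constant field in $V$ is zero. The usual compactness argument therefore gives
\begin{equation}\label{eq:poinc}
\|v\|_{L^p(\Omega)}\le C\|\nabla v\|_{L^p(\Omega)}\qquad\forall v\in V,\quad p=1,2,
\end{equation}
and $V$ is a Hilbert space for the product $(\nabla v,\nabla v')$. In case (S), Grisvard's identity \cite[Theorem 3.1.1.1]{Gr} gives
\begin{equation}\label{eq:gris}
\int_\dO H\,(v\cdot\nu)^2=\int_\Omega(\tr\nabla v)^2-\tr\big((\nabla v)^2\big)\le(d-1)\|\nabla v\|^2\qquad\forall v\in V.
\end{equation}
The inequality follows from $(\tr A)^2\le d|A^s|^2$ and $\tr(A^2)=|A^s|^2-|A^a|^2$.

\subsection{Model problem and algorithm}
Unless stated otherwise, $f$ is measurable with $0<c_0\le f\le c_1$, and $g\in C^2(\overline\Omega)$. Fix a parameter $M\ge1$. Our assumption on the solution of \eqref{eq:MA}, whenever one is needed, is
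\begin{equation}\tag{A.1}\label{A1}
u\in W^{2,\infty}(\Omega),\qquad M^{-1}I\le D^2u\le MI\quad\text{a.e. in }\Omega .
\end{equation}
This holds for all large $M$ if $\Omega$ is uniformly convex, $\dO$ and $g$ are $C^3$, and $f$ is H\"older continuous \cite{TW}. On polygons it is implied, for large $M$, by the hypothesis of \cite{Pe}.

Under \eqref{A1}, the field $\nabla u$ belongs to $W_g:=\nabla g+V$. For $w\in H^1(\Omega;\R^d)$, $x\in\dO$ and $s\in\R$, define
\[
s_w:=(w-\nabla g)\cdot\nu,\qquad B(x,s):=D^2g(x)|_{T_x}+s\,\II(x).
\]
Thus $B(x,s)$ is a symmetric form on $T_x$, which depends only on the data.

Let $[\lambda]:=\min\{\max\{\lambda,M^{-1}\},M\}$. Define $\psi\in C^2(\R)$ by $\psi(1)=0$, $\psi'(1)=-1$ and $\psi''(\lambda)=[\lambda]^{-2}$. Then
\[
\psi=-\log\quad\text{on }[M^{-1},M],\qquad\psi'(\lambda)=\lambda[\lambda]^{-2}-2[\lambda]^{-1}.
\]
We set
\[
\Phi(A):=\tr\psi(A^s)+\tfrac12|A^a|^2,\qquad
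\gamma(x,s):=\det\,[B(x,s)],\qquad\Gamma(x,s):=\int_0^s\gamma(x,t)\,dt,
\]
and define the energy
\begin{equation}\label{eq:E}
E(w):=\int_\Omega f\,\Phi(\nabla w)+\int_\dO\Gamma(x,s_w).
\end{equation}
In case (P), $\gamma$ does not depend on $s$, and the boundary term is a fixed linear load. Finally, let
\begin{equation}\label{eq:const}
\mu:=c_0M^{-2},\qquad
L:=\begin{cases}c_1M^2&\text{in case (P)},\\ c_1M^2+(d-1)M^{d-2}&\text{in case (S)},\end{cases}
\qquad\tau:=\frac2{L+\mu},\qquad q:=\frac{L-\mu}{L+\mu}.
\end{equation}

Given $w^n\in W_g$, one iteration of the algorithm reads
\begin{subequations}\label{eq:split}
\begin{align}
\mathbf P^n&=\nabla w^n-\tau f\big(\psi'((\nabla w^n)^s)+(\nabla w^n)^a\big),\label{eq:local}\\
w^{n+1}&=\argmin_{w\in W_g}\Big\{\frac12\|\nabla w-\mathbf P^n\|^2+\tau\int_\dO\gamma(x,s_{w^n})\,w\cdot\nu\Big\}.\label{eq:global}
\end{align}
\end{subequations}
The first step is explicit and pointwise. The second is a linear least-squares problem whose matrix is that of the vector Laplacian on $V$.

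\begin{remark}\label{rem:DG}
The method of \cite{DG} minimizes the $L^2$ distance from $D^2\phi$ to the positive definite fields of determinant $f$. In the unit ball with $f=1$ and $g=0$, consider the radial functions with $\phi_a'(r)=(r^d+a)^{1/d}$ and $\phi_a(1)=0$, where $a\ge0$. They are convex and satisfy $\det D^2\phi_a=1$ for $r>0$. If $d\ge3$ they all belong to $H^2$. That functional then has a continuum of zeros, of which only $\phi_0$ is the Aleksandrov solution.
\end{remark}

\section{Definition of the discrete scheme}\label{sec:def}

The only requirement on the trial space is conformity:
\begin{equation}\tag{A.2}\label{A2}
W_h=z_h+V_h,\quad V_h\subset V\text{ a closed subspace},\quad
z_h\in\begin{cases}H^1(\Omega;\R^d)&\text{in case (P)},\\ W_g&\text{in case (S)}.\end{cases}
\end{equation}
On polytopes the boundary data may therefore be interpolated. The choice $W_h=W_g$ is allowed. Given $w_h^0\in W_h$, we compute $\mathbf P_h^n$ from $w_h^n$ by \eqref{eq:local}, and then $w_h^{n+1}\in W_h$ from
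\begin{equation}\label{eq:disc}
(\nabla w_h^{n+1},\nabla v)=(\mathbf P_h^n,\nabla v)-\tau\int_\dO\gamma(x,s_{w_h^n})\,v\cdot\nu\qquad\forall v\in V_h .
\end{equation}
We first show that the underlying discrete problem is well posed. This does not use \eqref{A1}.

\begin{lemma}\label{lem:convex}
The functional $E$ is differentiable, with
\[
E'(w)v=(f\Phi'(\nabla w),\nabla v)+\int_\dO\gamma(x,s_w)\,v\cdot\nu,\qquad\Phi'(A)=\psi'(A^s)+A^a .
\]
The function $\Gamma(x,\cdot)$ is convex. For all $w\in H^1(\Omega;\R^d)$ and $v\in V$,
\begin{equation}\label{eq:twosided}
\frac\mu2\|\nabla v\|^2\le D_E(w+v,w)\le\frac L2\|\nabla v\|^2 .
\end{equation}
In case (P), this holds for all $v\in H^1(\Omega;\R^d)$.
\end{lemma}

\begin{proof}
Let $A$ and $C$ be symmetric, with eigenvalues $\alpha_i$, $\beta_k$ and orthonormal eigenvectors $a_i$, $b_k$. Expanding the traces gives Klein's formula
\begin{equation}\label{eq:klein}
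\tr\psi(A)-\tr\psi(C)-\psi'(C):(A-C)=\sum_{i,k}(a_i\cdot b_k)^2D_\psi(\alpha_i,\beta_k).
\end{equation}
Likewise $|A-C|^2=\sum_{i,k}(a_i\cdot b_k)^2(\alpha_i-\beta_k)^2$. Since $M^{-2}\le\psi''\le M^2$, it follows that $\Phi$ has the stated derivative and that, for all square matrices,
\begin{equation}\label{eq:Phi}
\tfrac12M^{-2}|A-C|^2\le D_\Phi(A,C)\le\tfrac12M^2|A-C|^2 .
\end{equation}

Since $\II\ge0$, the $d-1$ ordered eigenvalues of $B(x,s)$ are nondecreasing in $s$, and their sum increases at the rate $H$. The map $\lambda\mapsto[\lambda]$ is nondecreasing and $1$-Lipschitz, with values in $(0,M]$. Hence
\[
0\le\gamma(x,s')-\gamma(x,s)\le M^{d-2}H(x)(s'-s)\qquad\text{for }s'\ge s .
\]
The boundary contribution to $D_E(w+v,w)$ thus lies between $0$ and $\frac12M^{d-2}\int_\dO H(v\cdot\nu)^2$. It vanishes in case (P), and is bounded by \eqref{eq:gris} in case (S). Adding \eqref{eq:Phi}, multiplied by $f$ and integrated, gives \eqref{eq:twosided}.
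\end{proof}

Consequently $E$ has a unique minimizer $w_h^\star$ on $W_h$. It is characterized by $E'(w_h^\star)v=0$ for all $v\in V_h$.

\section{Convergence of the discrete scheme}\label{sec:conv}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and assume \eqref{A2}. For every $w_h^0\in W_h$,
\begin{equation}\label{eq:contr}
\|\nabla(w_h^n-w_h^\star)\|\le q^n\|\nabla(w_h^0-w_h^\star)\|,\qquad n\ge0 .
\end{equation}
If \eqref{A1} also holds, then $\nabla u$ is the unique minimizer of $E$ on $W_g$, and
\begin{equation}\label{eq:cea}
\|\nabla w_h^\star-D^2u\|\le\sqrt{L/\mu}\,\inf_{z\in W_h}\|\nabla z-D^2u\| .
\end{equation}
In particular, \eqref{eq:intro} holds.
\end{theorem}

The link between $E$ and the equation is the following lemma. It says that the total Jacobian of a field in $W_g$ is a function of its normal trace alone.

\begin{lemma}\label{lem:piola}
Let $w\in W_g$ be Lipschitz. Then
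\begin{align}
(\cof\nabla w,\nabla v)&=\int_\dO\det B(x,s_w)\,v\cdot\nu\qquad\forall v\in V,\label{eq:piola}\\
\int_\Omega\det\nabla w&=\int_\Omega\det D^2g+\int_\dO\int_0^{s_w}\det B(x,t)\,dt .\label{eq:mass}
\end{align}
If $aI\le(\nabla w)^s\le bI$ a.e. in $\Omega$, then $aI\le B(x,s_w)\le bI$ a.e. on $\dO$.
\end{lemma}

\begin{proof}
On each face, or on $\dO$ in case (S), we have $w=\nabla g+s_w\nu$ with $s_w$ Lipschitz. Differentiating along the boundary gives, for a.e. $x\in\dO$,
\begin{equation}\label{eq:tang}
t\cdot\partial_{t'}w=B(x,s_w)(t,t')\qquad\forall t,t'\in T_x .
\end{equation}
Suppose $aI\le(\nabla w)^s\le bI$. Since $\Omega$ is convex,
\[
a|x-y|^2\le(w(x)-w(y))\cdot(x-y)\le b|x-y|^2\qquad\forall x,y\in\overline\Omega .
\]
Letting $y\to x$ along the boundary proves the last assertion.

Extend $w$ to a Lipschitz field on $\R^d$, and let $w_\eps$ be its mollifications. The rows of $\cof\nabla w_\eps$ are divergence free, and $v$ is normal on $\dO$. Hence
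\begin{equation}\label{eq:moll}
(\cof\nabla w_\eps,\nabla v)=\int_\dO(v\cdot\nu)\,\nu\cdot(\cof\nabla w_\eps)\nu .
\end{equation}
The left side converges by dominated convergence. If $(t_1,\dots,t_{d-1},\nu)$ is a positively oriented orthonormal frame, then
\[
\nu\cdot(\cof\nabla w_\eps)\nu=\det(\partial_{t_1}w_\eps,\dots,\partial_{t_{d-1}}w_\eps,\nu)=\det(t_i\cdot\partial_{t_j}w_\eps).
\]
In a boundary chart $\chi$, this is a linear combination, with fixed bounded coefficients, of the maximal minors of $\nabla(w_\eps\circ\chi)$. The maps $w_\eps\circ\chi$ are uniformly Lipschitz and converge uniformly to $w\circ\chi$. Their minors therefore converge weakly-$*$ in $L^\infty$ \cite[Chapter 8]{Da}. Passing to the limit in \eqref{eq:moll} and using \eqref{eq:tang} gives \eqref{eq:piola}.

Finally, apply \eqref{eq:piola} to $w_t=\nabla g+tv$ with $v=w-\nabla g$. This gives
\[
\frac d{dt}\int_\Omega\det\nabla w_t=\int_\dO\det B(x,ts_w)\,s_w .
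\]
Integration over $t\in[0,1]$ yields \eqref{eq:mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On the Hilbert space $V_h$, consider $F(v):=\frac12\|\nabla v\|^2-\tau E(w_h^\star+v)$, and let $T$ be its gradient. By \eqref{eq:disc},
\[
w_h^{n+1}-w_h^\star=T(w_h^n-w_h^\star),\qquad T(0)=0 .
\]
Since $1-\tau\mu=q$ and $1-\tau L=-q$, estimate \eqref{eq:twosided} gives $|D_F(v,v')|\le\frac q2\|\nabla(v-v')\|^2$. Thus $F+\frac q2\|\nabla\cdot\|^2$ is convex, with remainder at most $q\|\nabla(v-v')\|^2$. Its gradient $K=T+qI$ is therefore cocoercive \cite[Theorem 2.1.5]{Ne}, and in particular
\[
\|\nabla Kv\|^2\le2q(\nabla Kv,\nabla v).
\]
Expanding $\|\nabla(Kv-qv)\|^2$ gives $\|\nabla Tv\|\le q\|\nabla v\|$. This proves \eqref{eq:contr}.

Now assume \eqref{A1}. The cut-off is inactive at $D^2u$, so the equation \eqref{eq:MA} gives
\begin{equation}\label{eq:key}
f\Phi'(D^2u)=-f(D^2u)^{-1}=-\cof D^2u .
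\end{equation}
By the last part of Lemma~\ref{lem:piola}, the cut-off is also inactive on the boundary, that is, $\gamma(x,s_{\nabla u})=\det B(x,s_{\nabla u})$. Identity \eqref{eq:piola} with $w=\nabla u$ then states precisely that
\begin{equation}\label{eq:EL}
E'(\nabla u)v=0\qquad\forall v\in V .
\end{equation}
By Lemma~\ref{lem:convex}, $\nabla u$ is the unique minimizer of $E$ on $W_g$.

Since $V_h\subset V$, \eqref{eq:EL} shows that $z\mapsto E'(\nabla u)(z-\nabla u)$ is constant on $W_h$. Hence $w_h^\star$ also minimizes $D_E(\cdot,\nabla u)$ on $W_h$. For every $z\in W_h$, \eqref{eq:twosided} yields
\begin{equation}\label{eq:best}
\frac\mu2\|\nabla w_h^\star-D^2u\|^2\le D_E(w_h^\star,\nabla u)\le D_E(z,\nabla u)\le\frac L2\|\nabla z-D^2u\|^2 .
\end{equation}
This is \eqref{eq:cea}.
\end{proof}

The energy gap can be evaluated without knowing $u$. For a Lipschitz field $w\in W_g$, define
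\[
\mathcal R(w):=\int_\Omega\big(\det\nabla w-f+f\log f+f\Phi(\nabla w)\big).
\]
If $w=\nabla\phi$ and $M^{-1}I\le D^2\phi\le MI$, this is the residual \eqref{eq:KL}.

\begin{corollary}\label{cor:res}
Assume \eqref{A1}, and let $w\in W_g$ be Lipschitz. In case (S), assume also that $M^{-1}I\le(\nabla w)^s\le MI$. Then $\mathcal R(w)=E(w)-E(\nabla u)$, and
\[
\frac2L\mathcal R(w)\le\|\nabla w-D^2u\|^2\le\frac2\mu\mathcal R(w).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:piola}, $\gamma(x,t)=\det B(x,t)$ for all $t$ between $s_{\nabla u}$ and $s_w$. In case (P) this uses that $B$ does not depend on $t$. Hence \eqref{eq:mass} gives
\[
\int_\Omega(\det\nabla w-f)=\int_\dO\big(\Gamma(x,s_w)-\Gamma(x,s_{\nabla u})\big).
\]
Since $\Phi(D^2u)=-\log f$, the identity follows. The bounds follow from \eqref{eq:twosided} and \eqref{eq:EL}.
\end{proof}

\begin{remark}[Choice of $M$]
Overestimating $M$ slows the iteration, but does not affect the order of accuracy. Suppose that \eqref{A1} holds with $M_0$, and let $M\ge2M_0$ be arbitrary. Let $z\in W_h$ satisfy $\|\nabla z-D^2u\|_{L^\infty}\le r_0:=1/(2M_0)$. Then
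\[
\|\nabla w_h^\star-D^2u\|_{L^1(\Omega)}\le C\|\nabla z-D^2u\|,\qquad\text{with $C$ independent of $M$.}
\]
Indeed, $D_E(z,\nabla u)$ has the same value as for the parameter $2M_0$. So does $D_\Phi(A,D^2u)$ when $|A-D^2u|\le r_0$. By \eqref{eq:Phi} and convexity along rays, $D_\Phi(A,D^2u)\ge\frac12r_0^2\min\{|e|^2,r_0|e|\}$ for all $A$, where $e=A-D^2u$. The claim follows from the middle inequality in \eqref{eq:best} and the Cauchy-Schwarz inequality.
\end{remark}

\begin{remark}[Recovery of $u$]
Let $\tilde u$ solve $\Delta\tilde u=\operatorname{div}w_h^n$ in $\Omega$, with $\tilde u=g$ on $\dO$. The Miranda-Talenti inequality gives $\|D^2(\tilde u-u)\|\le\sqrt d\,\|\nabla w_h^n-D^2u\|$. Thus $u$ is recovered by one final Poisson solve.
\end{remark}

\section{Some examples of methods verifying \eqref{A2}}\label{sec:ex}

As in \cite{Pe}, $m\ge0$ denotes the polynomial degree of the discrete Hessian.

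\subsection{Lagrange elements on polytopes}
Let $\mathcal T_h$ be a conforming simplicial mesh of a convex polytope, with mesh size $h$. Let $V_h$ consist of the continuous piecewise $\mathbb P_{m+1}$ fields in $V$. Let $I_h$ be the Lagrange interpolation operator, and set $W_h=I_h\nabla g+V_h$. On a box, \eqref{eq:disc} decouples into $d$ scalar Poisson problems. Theorem~\ref{thm:main} holds on every such mesh. Shape regularity is needed only to estimate the interpolation error.

\begin{corollary}\label{cor:lag}
Assume \eqref{A1}, and let the meshes be shape regular. Then $\|\nabla w_h^\star-D^2u\|\to0$ as $h\to0$. If $u\in H^{m+3}(\Omega)$ and $m+2>d/2$, then for all $h$
\[
\|\nabla w_h^\star-D^2u\|\le C\sqrt{L/\mu}\;h^{m+1}|u|_{H^{m+3}(\Omega)} .
\]
This order is reached after $O(|\log h|)$ iterations, from any initial guesses that are bounded in $H^1$.
\end{corollary}

\begin{proof}
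The continuous field $\nabla(u-g)$ is normal to each closed face of $\Omega$. The trace of its interpolant on that face depends only on the nodal values in the face, so it is normal too. Hence $I_h\nabla u\in W_h$, and the estimate follows from \eqref{eq:cea} and standard interpolation bounds \cite[Chapter 4]{BS}. For the first claim, note that $I_h$ is uniformly bounded on $W^{1,p}$ for $d<p<\infty$, and that smooth fields are dense in this space. The last claim follows from \eqref{eq:contr}.
\end{proof}

For $m=0$, the volume integrals involve only the element averages of $f$. For general $m$, the pointwise step can be restricted to quadrature nodes. Let $(\cdot,\cdot)_h$ be an elementwise quadrature rule with positive weights that is exact on $\mathbb P_{2m}$, and let $\|\cdot\|_h$ be the associated seminorm. Use this rule for the volume integrals in \eqref{eq:E} and \eqref{eq:disc}, and call the resulting energy $E_h$. The fixed boundary load is integrated exactly. Let $\Pi_h$ be the $L^2$ projection onto piecewise $\mathbb P_m$ fields.

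\begin{corollary}
Assume \eqref{A1}, with $u\in C^2(\overline\Omega)$ and $f\in C(\overline\Omega)$, and put $\mathbf U=\cof D^2u$. Then $E_h$ has a unique minimizer $w_h^\star\in W_h$, and \eqref{eq:contr} holds with the same $q$. For all $z\in W_h$,
\[
\mu\|\nabla(w_h^\star-z)\|\le L\|\nabla z-D^2u\|_h+\|\mathbf U-\Pi_h\mathbf U\|_h .
\]
On shape-regular meshes, $\|\nabla w_h^\star-D^2u\|\le Ch^{m+1}$ if $u\in W^{m+3,\infty}(\Omega)$.
\end{corollary}

\begin{proof}
We have $\|\nabla v\|_h=\|\nabla v\|$ on $V_h$. By \eqref{eq:Phi}, $E_h$ therefore satisfies \eqref{eq:twosided} on $W_h$, and the proof of \eqref{eq:contr} applies unchanged. Let $e=z-w_h^\star\in V_h$. By \eqref{eq:piola},
\[
\int_\dO\gamma\,e\cdot\nu=(\mathbf U,\nabla e)=(\Pi_h\mathbf U,\nabla e)_h .
\]
Since \eqref{eq:key} holds at the nodes,
\[
\mu\|\nabla e\|^2\le E_h'(z)e=\big(f\Phi'(\nabla z)-f\Phi'(D^2u),\nabla e\big)_h+(\Pi_h\mathbf U-\mathbf U,\nabla e)_h .
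\]
By \eqref{eq:Phi}, the map $f\Phi'$ is $L$-Lipschitz, which gives the first estimate. For the second, take $z=I_h\nabla u$ and use approximation estimates in $L^\infty$.
\end{proof}

\subsection{$C^1$ finite elements}
Let $X_h\subset H^2(\Omega)\cap H^1_0(\Omega)$ be finite dimensional, and take $W_h=\nabla(g+X_h)$. Then $w_h^\star=\nabla u_h^\star$ with $u_h^\star\in g+X_h$, and \eqref{eq:disc} has the biharmonic form $(D^2\cdot,D^2\cdot)$ used in \cite{DG,Pe}. Under \eqref{A1}, Theorem~\ref{thm:main} gives global convergence and
\[
\|D^2(u_h^\star-u)\|\le\sqrt{L/\mu}\inf_{\phi\in g+X_h}\|D^2(\phi-u)\| .
\]

\subsection{Curved domains}\label{sec:curved}
Let $\Omega=\{\rho<0\}$, where $\rho\in C^\infty(\R^d)$ and $\nabla\rho\ne0$ on $\dO$. Let $S_h$ be the scalar Lagrange space of degree $m+1$ on a shape-regular mesh of a box containing $\overline\Omega$. In the spirit of \cite{HRW}, set
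\[
V_h:=\{(\rho\,y_h+\alpha_h\nabla\rho)|_\Omega:\ y_h\in S_h^d,\ \alpha_h\in S_h\}\subset V,\qquad W_h:=\nabla g+V_h .
\]
Here we assume exact integration, and do not discuss the choice of a basis.

Let $v\in V\cap C^\infty(\overline\Omega;\R^d)$. Put $\alpha=\zeta\,v\cdot\nabla\rho/|\nabla\rho|^2$, where the cut-off $\zeta$ equals one near $\dO$ and is supported in $\{\nabla\rho\ne0\}$. Then $v-\alpha\nabla\rho$ vanishes on $\dO$, so it equals $\rho y$ with $y$ smooth on $\overline\Omega$. Extending and interpolating $y$ and $\alpha$ gives
\begin{equation}\label{eq:dense}
\inf_{v_h\in V_h}\|v-v_h\|_{W^{1,\infty}(\Omega)}\le C(v)\,h^{m+1}.
\end{equation}
If $\Omega$ is uniformly convex and $f,g\in C^\infty(\overline\Omega)$, then $u\in C^\infty(\overline\Omega)$ \cite{CNS}. We obtain a statement with no hypothesis on the solution.

\begin{corollary}
For such data and every sufficiently large $M$, the iteration converges from every initial guess with the factor $q$, and $\|\nabla w_h^\star-D^2u\|\le Ch^{m+1}$.
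\end{corollary}

\section{Aleksandrov solutions}\label{sec:alek}

In this section $\Omega$ is smooth and uniformly convex, $g\in C^\infty(\overline\Omega)$, and \eqref{A1} is not assumed. For $0\le f\in L^1(\Omega)$, let $u$ be the Aleksandrov solution of \eqref{eq:MA}. Besides the smooth solvability from \cite{CNS}, we use two known facts.

First, solutions with right-hand sides $f_1,f_2$ and the same boundary values satisfy
\begin{equation}\label{eq:stab}
\|u_1-u_2\|_{L^\infty(\Omega)}^d\le C_\Omega\|f_1-f_2\|_{L^1(\Omega)} .
\end{equation}
To see this, let $\omega$ be the solution with right-hand side $|f_1-f_2|$ and zero boundary values. The comparison principle gives $|u_1-u_2|\le-\omega$, and Aleksandrov's maximum principle bounds $\omega$; see \cite{Fi,GT2}.

Second, there are $p>1$ and $C$, depending only on $\Omega$, $g$, $c_0$ and $c_1$, such that
\begin{equation}\label{eq:W2p}
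c_0\le f\le c_1\quad\Longrightarrow\quad\|D^2u\|_{L^p(\Omega)}\le C .
\end{equation}
This is the interior estimate of \cite{DFS}, extended to the boundary by the method of \cite{Sa}; see \cite[Chapter 5]{Fi} and \cite[Chapter 10]{Le2}.

\begin{theorem}\label{thm:alek}
Let $f$ be measurable with $c_0\le f\le c_1$. Let $V_j\subset V$ be closed subspaces such that every smooth $v\in V$ is the $W^{1,\infty}$ limit of a sequence $v_j\in V_j$. Let $M_j\to\infty$, and let $E_j$ be the energy with parameter $M_j$. If $w_j\in\nabla g+V_j$ satisfy
\[
E_j(w_j)-\min_{\nabla g+V_j}E_j\to0,
\]
then $w_j\to\nabla u$ in $W^{1,1}(\Omega;\R^d)$.
\end{theorem}

By \eqref{eq:dense}, the spaces of Section~\ref{sec:curved} qualify. By \eqref{eq:contr} and \eqref{eq:twosided}, the splitting produces such $w_j$ from any initial guess. No relation between $M_j$ and the mesh size is required.

\begin{proof}
Choose $f_\eps\in C^\infty(\overline\Omega)$ with $c_0\le f_\eps\le c_1$ and $f_\eps\to f$ a.e. Let $u_\eps$ be the corresponding smooth solutions. We take $\eps$ so small that
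\[
\eta:=\eps+d\int_\Omega\Big(f_\eps-f-f\log\frac{f_\eps}f\Big)\le\frac1{16},
\]
and note that $\eta\to0$ as $\eps\to0$. Fix $\eps$, and write
\[
P=D^2u_\eps,\qquad Q=(f/f_\eps)P,\qquad\sigma=s_{\nabla u_\eps},\qquad X=\nabla w_j .
\]
Take $j$ so large that $[M_j^{-1},M_j]$ contains the spectra of $\frac12P$, $2P$, $\frac12Q$, $2Q$, and of $B(x,\sigma+t)$ for $0\le t\le1$. The functions $\psi$, $\Phi$, $\gamma$ and $\Gamma$ below correspond to $M_j$. Constants $C$ are independent of $\eps$ and $j$.

\emph{Step 1: an energy identity.}
We have $f\Phi'(Q)=-fQ^{-1}=-\cof P$. By \eqref{eq:piola},
\[
(\cof P,X-P)=\int_\dO\gamma(x,\sigma)(s_{w_j}-\sigma).
\]
Therefore
\[
E_j(w_j)-E_j(\nabla u_\eps)=\int_\Omega fD_\Phi(X,Q)-\int_\Omega fD_\Phi(P,Q)+\int_\dO D_\Gamma(s_{w_j},\sigma),
\]
and a direct computation gives $\int_\Omega fD_\Phi(P,Q)=\eta-\eps$.

Choose $v_j\in V_j$ converging to $\nabla(u_\eps-g)$ in $W^{1,\infty}$. For large $j$, the cut-offs are inactive along the segment from $\nabla u_\eps$ to $\nabla g+v_j$. Hence $E_j(\nabla g+v_j)-E_j(\nabla u_\eps)\to0$. Since $w_j$ is almost minimal, we obtain for large $j$
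\begin{equation}\label{eq:gap}
\int_\Omega fD_\Phi(X,Q)+\int_\dO D_\Gamma(s_{w_j},\sigma)\le\eta .
\end{equation}
Both integrands are nonnegative.

\emph{Step 2: consequences in the interior.}
Since $D_\Phi(X,Q)=D_\Phi(X^s,Q)+\frac12|X^a|^2$, we have $\|X^a\|^2\le C\eta$.

Let $r=|Q^{-1/2}(X^s-Q)Q^{-1/2}|$, and let $t_i$ be the eigenvalues of $Q^{-1/2}X^sQ^{-1/2}$. If $r\le\frac12$, then $\frac12Q\le X^s\le\frac32Q$, and
\[
D_\Phi(X^s,Q)=\sum_i(t_i-1-\log t_i)\ge\tfrac29r^2 .
\]
By convexity, $D_\Phi(\cdot,Q)$ is nondecreasing along rays from $Q$. It is thus at least $\frac29\eta^{1/2}$ on the set $N:=\{r>\eta^{1/4}\}$. Hence
\begin{equation}\label{eq:N}
|N|\le C\eta^{1/2},\qquad|X^s-Q|\le\eta^{1/4}|Q|\quad\text{in }\Omega\setminus N .
\end{equation}
Next, for $\alpha<0$ and $\beta\ge M_j^{-1}$,
\[
D_\psi(\alpha,\beta)=\int_\alpha^\beta(t-\alpha)\psi''(t)\,dt\ge|\alpha|\int_0^{1/M_j}\psi''=M_j|\alpha| .
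\]
Formula \eqref{eq:klein} then gives $D_\Phi(X^s,Q)\ge M_j\tr(X^s)_-$, so that
\begin{equation}\label{eq:neg}
\int_\Omega\tr(X^s)_-\le C\eta .
\end{equation}

\emph{Step 3: consequences on the boundary.}
Let $\kappa=\min_\dO\det\II>0$. The determinant is superadditive on positive semidefinite matrices. Thus $\gamma(x,\sigma+t)-\gamma(x,\sigma)\ge\kappa t^{d-1}$ for $0\le t\le1$. Integrating, and using convexity for $t\ge1$, we get
\[
D_\Gamma(\sigma+t,\sigma)\ge\frac\kappa d\min\{t^d,t\}\qquad\forall t\ge0 .
\]
The divergence theorem, \eqref{eq:gap} and H\"older's inequality give
\begin{equation}\label{eq:trace}
\int_\Omega\tr(X-P)=\int_\dO(s_{w_j}-\sigma)\le C\eta^{1/d}.
\end{equation}

\emph{Step 4: conclusion.}
Let $Y=X^s-P$. Then $|Y|\le\tr Y+2\tr Y_-$. Outside $N$, \eqref{eq:N} gives
\[
\tr Y_-\le C(\eta^{1/4}+|f-f_\eps|)|P| .
\]
On $N$, the subadditivity of $A\mapsto\tr A_-$ gives $\tr Y_-\le\tr P+\tr(X^s)_-$. Let $p'=p/(p-1)$. Combining these bounds with \eqref{eq:W2p} for $u_\eps$ and with \eqref{eq:N}--\eqref{eq:trace}, we find
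\[
\limsup_{j\to\infty}\|\nabla w_j-D^2u_\eps\|_{L^1(\Omega)}\le C\big(\eta^{1/d}+\eta^{1/4}+\eta^{1/(2p')}+\|f-f_\eps\|_{L^{p'}(\Omega)}\big).
\]
The right side tends to zero with $\eps$. By \eqref{eq:poinc}, the same bound holds for $\|w_j-\nabla u_\eps\|_{W^{1,1}}$. The family $\nabla u_\eps$ is therefore Cauchy in $W^{1,1}$. Its limit is $\nabla u$ by \eqref{eq:stab}, and the theorem follows.
\end{proof}

For $C^1$ trial functions, the cut-off and the bounds on $f$ can be dropped, at the price of a convexity constraint and of the linear rate. Call $\phi\in W^{2,\infty}(\Omega)$ \emph{admissible} if $\phi=g$ on $\dO$ and $D^2\phi\ge\delta I$ a.e. for some $\delta>0$. Let $\mathcal K(\phi)$ denote the residual \eqref{eq:KL}, with the convention $0\log0=0$.

\begin{proposition}\label{prop:degenerate}
Let $f\ge0$ and $f\log f\in L^1(\Omega)$. Then $\mathcal K$ is convex on the admissible functions, and
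\begin{equation}\label{eq:Linf}
\|\phi-u\|_{L^\infty(\Omega)}^d\le C_\Omega\Big(\mathcal K(\phi)+2\big(\mathcal K(\phi)\|f\|_{L^1(\Omega)}\big)^{1/2}\Big).
\end{equation}
Let $X_j\subset W^{2,\infty}(\Omega)\cap H_0^1(\Omega)$ be subspaces that approximate, in $W^{2,\infty}$, every smooth function vanishing on $\dO$. Then the infimum of $\mathcal K$ over the admissible functions in $g+X_j$ tends to zero. Hence almost minimizers converge uniformly to $u$.
\end{proposition}

\begin{proof}
For admissible $\phi$, Lemma~\ref{lem:piola} shows that $s_{\nabla\phi}(x)$ lies in the interval on which $B(x,\cdot)$ is positive definite. On that interval $\det B(x,\cdot)$ is nondecreasing. By \eqref{eq:mass}, $\int_\Omega\det D^2\phi$ is thus convex in $\phi$. So is $-\int_\Omega f\log\det D^2\phi$.

With $a=\det D^2\phi$, we have
\[
a-f-f\log\frac af\ge(\sqrt a-\sqrt f)^2,\qquad|a-f|\le(\sqrt a-\sqrt f)^2+2\sqrt f\,|\sqrt a-\sqrt f| .
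\]
The Cauchy-Schwarz inequality and \eqref{eq:stab} give \eqref{eq:Linf}.

Truncating $f$ at the levels $\eps$ and $1/\eps$ and then mollifying gives smooth positive $f_\eps$ with $\int_\Omega(f_\eps-f-f\log(f_\eps/f))\to0$. The corresponding smooth solutions satisfy $\mathcal K(u_\eps)\to0$. For fixed $\eps$, approximations of $u_\eps$ from $g+X_j$ are eventually admissible, and their residuals converge to $\mathcal K(u_\eps)$.
\end{proof}

\section{Conclusions}
When its solution is $C^{1,1}$, the Dirichlet Monge-Amp\`ere problem with a positive right-hand side is a uniformly convex variational problem for the gradient. The standard theory for such problems then applies in every dimension. It gives unique discrete solutions, C\'ea's lemma, guaranteed error bounds, and a splitting that converges globally at a mesh-independent rate.

Some questions remain. On polytopes we require \eqref{A1}, which excludes, for instance, $f=1$ and $g=0$ on a square. The factor $q$ tends to one as $M\to\infty$, and Theorem~\ref{thm:alek} gives no rate. The present work is also purely analytical, and a computational comparison with the Dean-Glowinski method is still to be made.

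\begin{thebibliography}{DFTW}
\bibitem[AM]{AM} G. Awanou and L. Matamba Messi, \emph{A variational method for computing numerical solutions of the Monge-Amp\`ere equation}, arXiv:1510.00453.
\bibitem[B\"o]{Bo} K. B\"ohmer, \emph{On finite element methods for fully nonlinear elliptic equations of second order}, SIAM J. Numer. Anal. 46 (2008).
\bibitem[BGNS]{BGNS} S. C. Brenner, T. Gudi, M. Neilan and L.-Y. Sung, \emph{$C^0$ penalty methods for the fully nonlinear Monge-Amp\`ere equation}, Math. Comp. 80 (2011).
\bibitem[BN]{BN} S. C. Brenner and M. Neilan, \emph{Finite element approximations of the three dimensional Monge-Amp\`ere equation}, ESAIM Math. Model. Numer. Anal. 46 (2012).
\bibitem[BS]{BS} S. C. Brenner and L. R. Scott, \emph{The Mathematical Theory of Finite Element Methods}, 3rd ed., Springer, 2008.
\bibitem[BSTZ]{BSTZ} S. C. Brenner, L.-Y. Sung, Z. Tan and H. Zhang, \emph{A convexity enforcing $C^0$ interior penalty method for the Monge-Amp\`ere equation on convex polygonal domains}, Numer. Math. 148 (2021).
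\bibitem[CGS]{CGS} A. Caboussat, R. Glowinski and D. C. Sorensen, \emph{A least-squares method for the numerical solution of the Dirichlet problem for the elliptic Monge-Amp\`ere equation in dimension two}, ESAIM Control Optim. Calc. Var. 19 (2013).
\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations I}, Comm. Pure Appl. Math. 37 (1984).
\bibitem[CW]{CW} A. Chau and B. Weinkove, \emph{Monge-Amp\`ere functionals and the second boundary value problem}, arXiv:1404.2182.
\bibitem[Da]{Da} B. Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.
\bibitem[DG]{DG} E. J. Dean and R. Glowinski, \emph{Numerical solution of the two-dimensional elliptic Monge-Amp\`ere equation with Dirichlet boundary conditions: a least-squares approach}, C. R. Math. Acad. Sci. Paris 339 (2004).
\bibitem[DFS]{DFS} G. De Philippis, A. Figalli and O. Savin, \emph{A note on interior $W^{2,1+\eps}$ estimates for the Monge-Amp\`ere equation}, Math. Ann. 357 (2013).
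\bibitem[DFTW]{DFTW} L. Diening, M. Fornasier, R. Tomasi and M. Wank, \emph{A relaxed Ka\v canov iteration for the $p$-Poisson problem}, Numer. Math. 145 (2020).
\bibitem[Do]{Do} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. 62 (2002).
\bibitem[Fi]{Fi} A. Figalli, \emph{The Monge-Amp\`ere Equation and Its Applications}, EMS, 2017.
\bibitem[Ga]{Ga} D. Gallistl, \emph{Variational formulation and numerical analysis of linear elliptic equations in nondivergence form with Cordes coefficients}, SIAM J. Numer. Anal. 55 (2017).
\bibitem[GT1]{GT1} D. Gallistl and N. T. Tran, \emph{Convergence of a regularized finite element discretization of the two-dimensional Monge-Amp\`ere equation}, Math. Comp. 92 (2023).
\bibitem[GT2]{GT2} D. Gallistl and N. T. Tran, \emph{Stability and guaranteed error control of approximations to the Monge-Amp\`ere equation}, Numer. Math. 156 (2024).
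\bibitem[Gr]{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem[HRW]{HRW} K. H\"ollig, U. Reif and J. Wipper, \emph{Weighted extended B-spline approximation of Dirichlet problems}, SIAM J. Numer. Anal. 39 (2001).
\bibitem[Le1]{Le1} N. Q. Le, \emph{$W^{4,p}$ solution to the second boundary value problem of the prescribed affine mean curvature and Abreu's equations}, arXiv:1506.06727.
\bibitem[Le2]{Le2} N. Q. Le, \emph{Analysis of Monge-Amp\`ere Equations}, Grad. Stud. Math. 240, AMS, 2024.
\bibitem[LR]{LR} M. Lindsey and Y. A. Rubinstein, \emph{Optimal transport via a Monge-Amp\`ere optimization problem}, SIAM J. Math. Anal. 49 (2017).
\bibitem[NSZ]{NSZ} M. Neilan, A. J. Salgado and W. Zhang, \emph{The Monge-Amp\`ere equation}, Handb. Numer. Anal. 21 (2020).
\bibitem[Ne]{Ne} Y. Nesterov, \emph{Introductory Lectures on Convex Optimization}, Kluwer, 2004.
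\bibitem[Pe]{Pe} A. Peruso, \emph{Fully discrete least-squares splitting scheme for the Monge-Amp\`ere equation: finite element analysis and convergence}, arXiv:2607.15024.
\bibitem[PS]{PS} A. Peruso and M. Sorella, \emph{Convergence of a least-squares splitting method for the Monge-Amp\`ere equation}, arXiv:2602.02118.
\bibitem[Sa]{Sa} O. Savin, \emph{Global $W^{2,p}$ estimates for the Monge-Amp\`ere equation}, Proc. Amer. Math. Soc. 141 (2013).
\bibitem[SS]{SS} I. Smears and E. S\"uli, \emph{Discontinuous Galerkin finite element approximation of Hamilton-Jacobi-Bellman equations with Cordes coefficients}, SIAM J. Numer. Anal. 52 (2014).
\bibitem[TW]{TW} N. S. Trudinger and X.-J. Wang, \emph{Boundary regularity for the Monge-Amp\`ere and affine maximal surface equations}, Ann. of Math. 167 (2008).
\end{thebibliography}

\end{document}
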